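\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wc}{\mathbin{;^{\circ}}}          % white composition
\newcommand{\bc}{\mathbin{;^{\bullet}}}        % black composition
\newcommand{\wt}{\mathbin{\otimes^{\circ}}}    % white product
\newcommand{\bt}{\mathbin{\otimes^{\bullet}}}  % black product
\newcommand{\id}{\mathit{id}}
\newcommand{\cp}{{\blacktriangleleft}}         % copier
\newcommand{\cocp}{{\blacktriangleright}}      % cocopier
\newcommand{\ds}{{!}}                          % discard
\newcommand{\cods}{{\mbox{!`}}}                % codiscard
\newcommand{\capw}{\mathit{cap}}
\newcommand{\cupw}{\mathit{cup}}
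\newcommand{\ax}[1]{\mathsf{#1}}

\title{Normal Forms for the Diagrammatic Algebra of First Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The laws of first order bicategories are known to be complete for the calculus of neo-Peircean relations. We prove that every valid inclusion has a derivation in normal form: cartesian laws, then linear laws without identity axioms, then linear laws without cut axioms, then cocartesian laws. Cut elimination, Lyndon interpolation and a Herbrand theorem follow. The same proof replaces the 48 axiom schemes other than the spider laws by seven independent ones. We also show that copying cannot be confined to terms of bounded size.
\end{abstract}

\section{Introduction}

Peirce's calculus of binary relations has no finite complete axiomatisation~\cite{monk}. Bonchi, Di Giorgio, Haydon and Soboci\'nski~\cite{bdhs,journal} avoided this obstacle by passing to string diagrams in two colours. Their calculus of \emph{neo-Peircean relations} ($\ax{NPR}$) is as expressive as first order logic with equality, and their main theorem says that its valid inclusions are exactly those derivable from the laws of first order bicategories.

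That theorem gives no information on the shape of derivations. Its proof is a Henkin argument, which uses freely the axioms $\tau$ and $\gamma$ that create and cancel a pair of opposite symbols. These play the roles of \emph{identity} and \emph{cut}. The authors point out that their proofs resemble those of deep inference, and that their axioms are redundant. So one may ask whether cut can be avoided, and which axioms are needed.

In this paper we strengthen the completeness theorem in both respects.
\begin{enumerate}
\item Every valid inclusion can be derived from the original axioms in four consecutive phases: cartesian, linear without $\tau$, linear without $\gamma$, cocartesian (Theorem~\ref{thm:main}).
\item Hence the calculus has cut elimination, and normal derivations pass through Lyndon interpolants (Corollaries~\ref{cor:cut} and~\ref{cor:lyndon}). Equality and the empty domain are included.
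\item Modulo the spider laws of each colour, seven axiom schemes are complete, and none follows from the other six (Theorem~\ref{thm:seven}).
\item Two natural further refinements are false. The (co)cartesian laws cannot all be moved to the outer phases, and copying cannot be restricted to small terms, even in the presence of cut (Propositions~\ref{prop:strict} and~\ref{prop:local}).
\end{enumerate}
We do not assume the completeness theorem of~\cite{bdhs}.

\paragraph{A taste of normal derivations.}
Terms of type $0\to0$ include propositional formulas. In logical notation, the four phases look as follows:
\[
S\wedge P\wedge(\neg P\vee Q)\ \le\ P\wedge(\neg P\vee Q)\ \le\ Q\ \le\ (Q\wedge T)\vee\neg T\ \le\ (Q\wedge T)\vee\neg T\vee U .
\]
The first phase copies and erases parts of the premiss, and the second cancels opposite symbols. The last two are dual to these.

\paragraph{Bending wires.}
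The main difficulty has no counterpart for formulas. An output of a diagram $c$ can be turned into an input with either a white or a black wire, and the two results have the same meaning. In~\cite{bdhs}, white and black transposition are identified by means of the linear adjoint of $c$. This introduces the negation of $c$ and later cuts it, which a normal derivation may not do. We identify the two bendings using only laws that never look inside $c$ (Proposition~\ref{prop:core}). After that, classical methods of proof theory apply.

\paragraph{Synopsis.}
We recall $\ax{NPR}$ and state the main result in \S\ref{sec:npr}. In \S\ref{sec:wirings} we isolate a small core of laws, and in \S\ref{sec:sequents} we interpret a linear sequent calculus in it. The main result is proved in \S\ref{sec:beyond}. The independent axioms are in \S\ref{sec:seven} and the negative results in \S\ref{sec:limits}. Related work is discussed in \S\ref{sec:conclusion}. Proofs not given in the main text are in the appendices.

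\section{Neo-Peircean Relations}\label{sec:npr}

\paragraph{Syntax.}
Fix a set $\Sigma$ of symbols $R\colon n\to m$. Each gives two \emph{literals}, $R^\circ\colon n\to m$ and $R^\bullet\colon m\to n$. In each colour, white ($\circ$) and black ($\bullet$), there are the \emph{constants}
\[
\id_0\colon0\to0,\quad \id_1\colon1\to1,\quad \sigma\colon2\to2,\quad
\cp\colon1\to2,\quad \ds\colon1\to0,\quad \cocp\colon2\to1,\quad \cods\colon0\to1 .
\]
Terms are built from literals and constants by the compositions $\wc,\bc$ and the products $\wt,\bt$, typed as in a monoidal category. The $n$-wire versions $\id_n,\sigma_{n,m},\cp_n,\dots$ are defined as usual in each colour, and we often omit subscripts. We put
\[
a\sqcap b=\cp^\circ\wc(a\wt b)\wc\cocp^\circ,\quad \top=\ds^\circ\wc\cods^\circ,\qquad
a\sqcup b=\cp^\bullet\bc(a\bt b)\bc\cocp^\bullet,\quad \bot=\ds^\bullet\bc\cods^\bullet .
\]
The term $c^\perp$ is obtained from $c$ by exchanging all colours, reversing all compositions, and exchanging $\cp$ with $\cocp$ and $\ds$ with $\cods$.

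\paragraph{Semantics.}
An interpretation is a set $X$, possibly empty, with a relation $\rho(R)\subseteq X^n\times X^m$ for each symbol. The literal $R^\circ$ denotes $\rho(R)$, and $R^\bullet$ denotes the converse of its complement. A white constant holds when the ports that it connects carry equal values. The corresponding black constant denotes the complement. Finally,
\begin{align*}
(a\wc b)(x;y)&\iff\exists z.\ a(x;z)\wedge b(z;y), & (a\wt b)(xx';yy')&\iff a(x;y)\wedge b(x';y'),\\
(a\bc b)(x;y)&\iff\forall z.\ a(x;z)\vee b(z;y), & (a\bt b)(xx';yy')&\iff a(x;y)\vee b(x';y').
\end{align*}
Thus $c^\perp$ denotes the converse of the complement of $c$. We write $c\leqq d$ if $c$ is included in $d$ under every interpretation.

\paragraph{Axioms.}
The \emph{spider laws} of a colour say that $(\cp,\ds)$ is a commutative comonoid, that $(\cocp,\cods)$ is a commutative monoid, and that together they satisfy the special Frobenius equations. Let $\equiv$ be the congruence generated by the laws of symmetric monoidal categories and the spider laws, in each colour. The \emph{dual} of a law exchanges the colours of constants and operations and reverses the inequality. The remaining axioms of~\cite{bdhs} include
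\begin{gather*}
\id^\circ\le\cp^\circ\wc\cocp^\circ,\qquad \cocp^\circ\wc\cp^\circ\le\id^\circ,\qquad
\id^\circ\le\ds^\circ\wc\cods^\circ,\qquad \cods^\circ\wc\ds^\circ\le\id^\circ_0, \tag{$\ax{Adj}^\circ$}\\
c\wc\cp^\circ\le\cp^\circ\wc(c\wt c),\qquad c\wc\ds^\circ\le\ds^\circ, \tag{$\ax{Nat}^\circ$}
\end{gather*}
their duals $\ax{Adj}^\bullet$ and $\ax{Nat}^\bullet$, and
\begin{gather*}
a\wc(b\bc c)\le(a\wc b)\bc c,\qquad (a\bc b)\wc c\le a\bc(b\wc c), \tag{$\delta$}\\
(a\bc b)\wt(c\bc d)\le(a\wt c)\bc(b\bt d),\qquad (a\bc b)\wt(c\bc d)\le(a\bt c)\bc(b\wt d), \tag{$\nu^\circ$}\\
(a\bt c)\wc(b\wt d)\le(a\wc b)\bt(c\wc d),\qquad (a\wt c)\wc(b\bt d)\le(a\wc b)\bt(c\wc d), \tag{$\nu^\bullet$}\\
(\cp^\circ_n\bt\id^\bullet_n)\bc(\id^\bullet_n\bt\cocp^\bullet_n)=(\id^\bullet_n\bt\cp^\bullet_n)\bc(\cocp^\circ_n\bt\id^\bullet_n), \tag{$\ax F$}\\
\id^\circ\le g\bc g^\perp, \tag{$\tau g$}\\
g^\perp\wc g\le\id^\bullet. \tag{$\gamma g$}
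\end{gather*}
Here $g$ is a literal or one of $\sigma_{n,m},\cp_n,\ds_n,\cocp_n,\cods_n$ in either colour. We write $\tau\ax W$ and $\gamma\ax W$ for the cases where $g$ is not a literal.

Five further schemes complete the list. Three are variants of $(\ax F)$: the one with the colours of all $\cp$ and $\cocp$ switched, and the duals of these two. Together with $(\ax F)$ they are the \emph{linear Frobenius laws}. The other two are the \emph{mix laws}, $\id^\circ_{n+m}\le\id^\circ_n\bt\id^\circ_m$ and its dual. In all,~\cite{bdhs} has 48 schemes besides those generating $\equiv$, and they are sound for $\leqq$.

For a set $\ax A$ of laws, $\lesssim_{\ax A}$ is the least preorder that contains $\equiv$ and the instances of $\ax A$ and makes the four operations monotone. Its symmetric part is $\cong_{\ax A}$. We consider the following subsets of the original axioms:
\begin{align*}
\ax{Cart}&=\{\ax{Adj}^\circ,\ax{Nat}^\circ\}, &
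\ax{Cocart}&=\{\ax{Adj}^\bullet,\ax{Nat}^\bullet\},\\
\ax W^\gamma&=\{\ax{Adj}^\circ,\ax{Adj}^\bullet,\delta,\nu^\circ,\nu^\bullet,\ax F,\gamma\ax W\}, &
\ax W^\tau&=\{\ax{Adj}^\circ,\ax{Adj}^\bullet,\delta,\nu^\circ,\nu^\bullet,\ax F,\tau\ax W\},\\
\ax{Lin}^\gamma&=\ax W^\gamma\cup\{\gamma R^\circ\mid R\in\Sigma\}, &
\ax{Lin}^\tau&=\ax W^\tau\cup\{\tau R^\circ\mid R\in\Sigma\}.
\end{align*}
The last two sets are linear: each metavariable of a law occurs exactly once on each side. There is no $\tau$ axiom in $\ax{Lin}^\gamma$ and no $\gamma$ axiom in $\ax{Lin}^\tau$. We can now state the main result.

\begin{theorem}[Normal form]\label{thm:main}
For all terms $c,d\colon n\to m$, $c\leqq d$ iff there are terms $c',e,d'$ with
\[
c\ \lesssim_{\ax{Cart}}\ c'\ \lesssim_{\ax{Lin}^\gamma}\ e\ \lesssim_{\ax{Lin}^\tau}\ d'\ \lesssim_{\ax{Cocart}}\ d .
\]
Moreover, the first phase can be taken to consist of steps $a\le a\sqcap a$ on subterms, followed by steps $a\le\top$. The last can be taken to consist of steps $\bot\le a$, followed by steps $a\sqcup a\le a$.
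\end{theorem}

\section{Wirings and Predicates}\label{sec:wirings}

We use the following description of $\equiv$ within one colour~\cite{lack,rewriting}. An expression built from typed placeholders by the constants and operations of one colour determines a hypergraph with interface. Its hyperedges are the placeholders, and its vertices are the connected pieces of wire. Two expressions with isomorphic hypergraphs are related by $\equiv$, whatever terms are put for the placeholders. We call this \emph{white} or \emph{black fusion}.

A \emph{wiring} $w\colon n\to m$ is a cospan of finite sets $n\to K\leftarrow m$. By fusion it determines a white term $w^\circ$ and a black term $w^\bullet$ up to $\equiv$. The reversed cospan is $w^\dagger$. A function $s\colon V\to V'$ between finite ordered sets gives the wiring $\langle s\rangle\colon V'\to V$ with legs $\id_{V'}$ and $s$. We call such wirings \emph{maps}. They are generated by $\id,\sigma,\cp,\ds$, so $\ax{Adj}^\circ$ and $\ax{Adj}^\bullet$ give, for every map $f$,
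\begin{equation}\label{eq:adj}
\id^\circ\lesssim f^\circ\wc f^{\dagger\circ},\qquad f^{\dagger\circ}\wc f^\circ\lesssim\id^\circ,\qquad
f^\bullet\bc f^{\dagger\bullet}\lesssim\id^\bullet,\qquad \id^\bullet\lesssim f^{\dagger\bullet}\bc f^\bullet .
\end{equation}

Let $\capw_m=\cocp_m;\ds_m$ and $\cupw_m=\capw_m^\dagger$. For $c\colon n\to m$ and $p\colon n+m\to0$ define, in each colour,
\[
N(c)=(c\otimes\id_m);\capw_m\colon n+m\to0,\qquad U(p)=(\id_n\otimes\cupw_m);(p\otimes\id_m)\colon n\to m .
\]
These operations are monotone. In each colour they are mutually inverse up to $\equiv$.

Let $V$ be a finite ordered set of variables. A \emph{predicate} on $V$ is a term $|V|\to0$. Tuples $x\in V^n$ and $y\in V^m$ form a function $xy\colon n+m\to V$. The two laws that drive our proof are
\begin{gather*}
\langle xy\rangle^\circ\wc N^\circ(c)=\langle xy\rangle^\bullet\bc N^\bullet(c)\qquad\text{for }c\colon n\to m, \tag{$\ax{Col}$}\\
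p\wt(q\bt r)\le(p\wt q)\bt r\qquad\text{for terms $p,q,r$ without outputs.} \tag{$\ax{Sw}$}
\end{gather*}
The first says that the colour of the wires attaching $c$ to its variables does not matter. It amounts to $N^\circ(c)=N^\bullet(c)$ together with $f^\circ\wc p=f^\bullet\bc p$ for maps $f$ and predicates $p$. Put $\ax{Core}=\{\ax{Adj}^\circ,\ax{Adj}^\bullet,\ax{Col},\ax{Sw}\}$. The next result is proved in Appendix~\ref{app:core}.

\begin{proposition}\label{prop:core}
The laws of $\ax{Core}$ are derivable from $\ax W^\tau$, and also from $\ax W^\gamma$.
\end{proposition}

Write $c[x;y]$ for the left-hand side of $(\ax{Col})$. For $s\colon V\to V'$, a predicate $p$ on $V$ and a predicate $q$ on $V'$, put
\[
ps=\langle s\rangle^\circ\wc p,\qquad \forall_s\,q=\langle s\rangle^{\dagger\bullet}\bc q,\qquad \exists_s\,q=\langle s\rangle^{\dagger\circ}\wc q .
\]
By $(\ax{Col})$, both $c[x;y]$ and $ps$ may be read in either colour. If $g$ is a constant with the variables $x,y$ at its ports, the \emph{unifier} of $g(x;y)$ is the quotient function $s\colon V\to V'$ that identifies the variables at ports connected by $g$.

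\begin{lemma}\label{lem:pred}
The following hold in $\ax{Core}$, and so do the duals of (3)--(7).
\begin{enumerate}
\item Predicates on $V$ form commutative monoids under $(\sqcap,\top)$ and $(\sqcup,\bot)$. The operation $p\mapsto ps$ preserves both, and $c[x;y]s\cong c[sx;sy]$.
\item $p\sqcap(q\sqcup r)\lesssim(p\sqcap q)\sqcup r$.
\item $(a\bt b)[xx';yy']\cong a[x;y]\sqcup b[x';y']$, \ $(a\sqcup b)[x;y]\cong a[x;y]\sqcup b[x;y]$, \ and $\bot[x;y]\cong\bot$.
\item $q\sqcup(a\bc b)[x;y]\cong\forall_\iota\,(q\iota\sqcup a[x;Z]\sqcup b[Z;y])$, where $Z$ is a tuple of distinct new variables and $\iota\colon V\to V,Z$ is the inclusion.
\item $q\sqcup g^\bullet[x;y]\cong\forall_s(qs)$, where $g$ is a constant and $s$ is the unifier of $g(x;y)$.
\item $p\lesssim\forall_s(ps)$ for every $s\colon V\to V'$.
\item $(a\bc b)[x;y]\lesssim a[x;t]\sqcup b[t;y]$ for every tuple $t$ in $V$ of the right length.
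\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the claims on $\sqcap$, $\top$ and $c[x;y]$ are white fusion. Those on $\sqcup$ and $\bot$ are black fusion, once $ps$ is read in black.

For (2), let $f$ be the map making three copies of $V$. By $(\ax{Col})$ and fusion, the left side is $f^\circ\wc(p\wt(q\bt r))$ and the right side is $f^\bullet\bc((p\wt q)\bt r)$. Apply $(\ax{Sw})$ and $(\ax{Col})$.

For (3)--(5), read all brackets and substitutions in black. The two sides then have the same hypergraph. Its vertex set is $V$ in (3), $V,Z$ in (4), and $V'$ in (5). Item (6) is the last inequality of \eqref{eq:adj}.

For (7), let $r\colon V,Z\to V$ fix $V$ and send $Z$ to $t$. By \eqref{eq:adj},
$\langle\iota\rangle^{\dagger\bullet}\equiv\langle r\rangle^\bullet\bc\langle\iota\rangle^\bullet\bc\langle\iota\rangle^{\dagger\bullet}\lesssim\langle r\rangle^\bullet$. Hence $\forall_\iota\,p\lesssim pr$. Now use (4) with $q=\bot$, and (1).

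The proofs of (3)--(7) use only $\equiv$, \eqref{eq:adj} and $(\ax{Col})$, which are closed under duality.
\end{proof}

\section{Linear Sequents}\label{sec:sequents}

An \emph{atom} over $V$ is a formal expression $c(x;y)$, with $c\colon n\to m$ any term, $x\in V^n$ and $y\in V^m$. A \emph{sequent} $\Gamma\vdash_V\Delta$ consists of two finite multisets of atoms over $V$. It is \emph{valid} if, for every interpretation and every function $V\to X$, some atom of $\Gamma$ is false or some atom of $\Delta$ is true.

\begin{definition}
The \emph{initial} sequents are:
\begin{itemize}
\item[(i)] $A\vdash_V A$, where the term of $A$ is a literal;
\item[(ii)] $\vdash_V R^\circ(x;y),R^\bullet(y;x)$ \ and \ $R^\circ(x;y),R^\bullet(y;x)\vdash_V$;
\item[(iii)] $\vdash_V g^\circ(x;y)$ \ and \ $g^\bullet(x;y)\vdash_V$, where $g$ is a constant whose connected ports carry equal variables.
\end{itemize}
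The \emph{right rules} are
\begin{gather*}
\frac{\Gamma\vdash_V\Delta,a(x;y),b(x';y')}{\Gamma\vdash_V\Delta,(a\bt b)(xx';yy')}\qquad
\frac{\Gamma\vdash_{V,Z}\Delta,a(x;Z),b(Z;y)}{\Gamma\vdash_V\Delta,(a\bc b)(x;y)}\qquad
\frac{\Gamma s\vdash_{V'}\Delta s}{\Gamma\vdash_V\Delta,g^\bullet(x;y)}\\[6pt]
\frac{\Gamma_1\vdash_V\Delta_1,a(x;y)\qquad\Gamma_2\vdash_V\Delta_2,b(x';y')}{\Gamma_1,\Gamma_2\vdash_V\Delta_1,\Delta_2,(a\wt b)(xx';yy')}\qquad
\frac{\Gamma_1\vdash_V\Delta_1,a(x;t)\qquad\Gamma_2\vdash_V\Delta_2,b(t;y)}{\Gamma_1,\Gamma_2\vdash_V\Delta_1,\Delta_2,(a\wc b)(x;y)}\\[6pt]
\frac{\Gamma\vdash_V\Delta,a(x;y),b(x;y)}{\Gamma\vdash_V\Delta,(a\sqcup b)(x;y)}\qquad
\frac{\Gamma\vdash_V\Delta}{\Gamma\vdash_V\Delta,\bot(x;y)}
\end{gather*}
where $Z$ is a tuple of distinct new variables, $t$ is a tuple in $V$, and $s\colon V\to V'$ is the unifier of $g(x;y)$. The \emph{left rules} arise by exchanging the two sides of $\vdash$ and the two colours.
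\end{definition}

There is no cut, contraction or weakening. Read upwards, each rule lowers the total size of the terms, and only finitely many instances apply to a sequent, up to renaming. Hence provability is decidable.

Write $p\leadsto q$ if there is a term $e$ such that $p\lesssim e$ follows from $\ax{Core}$ and the laws $\gamma R^\circ$, and $e\lesssim q$ follows from $\ax{Core}$ and the laws $\tau R^\circ$. This relation absorbs $\lesssim_{\ax{Core}}$ on both sides. It is also preserved by the four operations, as one sees by applying them to the middle terms. We never assume that it is transitive. Let $\bigsqcap\Gamma$ and $\bigsqcup\Delta$ combine the predicates $c[x;y]$ of the atoms by $\sqcap$ and $\sqcup$.

\begin{proposition}\label{prop:split}
If $\Gamma\vdash_V\Delta$ is provable, then $\bigsqcap\Gamma\leadsto\bigsqcup\Delta$.
\end{proposition}
\begin{proof}
By induction on the proof. Numbers refer to Lemma~\ref{lem:pred}. Case (i) is trivial. In case (iii), $g^\circ[x;y]\cong\top$ and $g^\bullet[x;y]\cong\bot$. In case (ii), the laws $\tau R^\circ$ and $\gamma R^\circ$, with (7) and its dual, give respectively
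\begin{gather*}
\top\cong\id^\circ[x;x]\lesssim(R^\circ\bc R^\bullet)[x;x]\lesssim R^\circ[x;y]\sqcup R^\bullet[y;x],\\
R^\bullet[y;x]\sqcap R^\circ[x;y]\lesssim(R^\bullet\wc R^\circ)[y;y]\lesssim\id^\bullet[y;y]\cong\bot .
\end{gather*}
So we take $e=\top$ in the first sequent and $e=\bot$ in the second.

For the right rules of $\bt$, $\sqcup$ and $\bot$, premiss and conclusion give the same predicates by (3).

For the rule of $\bc$ put $s=\iota$, and for that of $g^\bullet$ let $s$ be the unifier. By (1), the induction hypothesis has the form $(\bigsqcap\Gamma)s\leadsto q$. By (6),
\[
\textstyle\bigsqcap\Gamma\ \lesssim_{\ax{Core}}\ \forall_s\bigl((\bigsqcap\Gamma)s\bigr)\ \leadsto\ \forall_s\,q .
\]
By (4) or (5), the last predicate is that of the right side of the conclusion.

For the rules of $\wt$ and $\wc$, the induction hypotheses have the form $p_i\leadsto q_i\sqcup r_i$ for $i=1,2$, where $r_1,r_2$ come from the two displayed atoms. Using (2) twice,
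\[
p_1\sqcap p_2\ \leadsto\ (q_1\sqcup r_1)\sqcap(q_2\sqcup r_2)\ \lesssim_{\ax{Core}}\ q_1\sqcup q_2\sqcup(r_1\sqcap r_2).
\]
Conclude by the dual of (3) or of (7). The left rules are treated dually.
\end{proof}

\section{Beyond Completeness}\label{sec:beyond}

We now record uses of contraction and weakening inside the terms.

\begin{definition}
The \emph{black expansions} of a term are defined inductively.
\begin{itemize}
\item A literal or constant is an expansion of itself.
\item If $a',b'$ are expansions of $a,b$ and $*$ is one of the four operations, then $a'*b'$ is an expansion of $a*b$.
\item If $a',a''$ are expansions of $a$, then so is $a'\sqcup a''$.
\item $\bot$ is an expansion of every term of its type.
\end{itemize}
\emph{White expansions} use $\sqcap$ and $\top$ instead. A sequent is \emph{certified} if it becomes provable when each term on the left is replaced by a suitable white expansion, and each term on the right by a suitable black expansion.
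\end{definition}

Initial sequents are certified. By the first two clauses, certified sequents are closed under the rules for constants and for the four operations. By the last two clauses and the rules for $\sqcup,\bot,\sqcap,\top$, they are also closed under contraction and weakening on both sides.

\begin{theorem}[Herbrand theorem]\label{thm:herbrand}
Every valid sequent is certified.
\end{theorem}
\begin{proof}
Let $S_0$ be an uncertified sequent over $V_0$. We construct uncertified sequents $S_i$ over $V_i$, and functions $s_i\colon V_i\to V_{i+1}$ such that $S_{i+1}$ contains $S_is_i$.

A \emph{request} of $S_i$ is an atom of $S_i$ together with its side. For a white composite on the right or a black composite on the left, it also specifies a tuple $t$ in $V_i$ for the middle wires. A request on the right is served as follows.
\begin{itemize}
\item For $a\bt b$ or $a\bc b$, add the two atoms displayed in the premiss of its rule. In the second case, extend $V_i$ by $Z$.
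\item For $g^\bullet(x;y)$, let $s_i$ be its unifier and put $S_{i+1}=S_is_i$.
\item For $a\wt b$, or for $a\wc b$ with the tuple $t$, add the atom displayed in one of the two premisses, chosen so that the result is uncertified.
\item For a literal or a white constant, do nothing.
\end{itemize}
Except in the second case, $s_i$ is the inclusion. If the result in one of the first two cases were certified, or both candidates in the third, then the rule followed by contractions would certify $S_i$. So the construction can proceed. Requests on the left are served dually.

Each stage has finitely many requests, and the $s_i$ carry requests to later stages. Using a queue, we ensure that every request of every stage is eventually served.

Let $X$ be the colimit of $V_0\to V_1\to\cdots$, which may be empty. Let $\Gamma_\infty$ and $\Delta_\infty$ be the sets of images over $X$ of all left and right atoms. Any finitely many elements, equalities and atoms in the colimit are already present at some stage. By closure under weakening, $\Gamma_\infty\vdash\Delta_\infty$ therefore contains no initial sequent. Define
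\[
\rho(R)=\{(x,y)\mid R^\circ(x;y)\in\Gamma_\infty\text{ or }R^\bullet(y;x)\in\Delta_\infty\}.
\]
We show by induction on terms that the atoms of $\Gamma_\infty$ are true and those of $\Delta_\infty$ are false. For literals this follows from the absence of (i) and (ii). Consider any other atom of $\Delta_\infty$.

A white constant is false by the absence of (iii). A black constant is false because its request was served. For $a\bt b$ and $a\bc b$, both components lie in $\Delta_\infty$, in the second case at some middle tuple. For $a\wt b$, one component lies in $\Delta_\infty$. For $(a\wc b)(x;y)$, every middle tuple $t$ in $X$ comes from a request, so $a(x;t)$ or $b(t;y)$ lies in $\Delta_\infty$. In each case the atom is false by the induction hypothesis.

The argument for $\Gamma_\infty$ is dual. Thus the function $V_0\to X$ refutes $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
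One direction is soundness. Suppose $c\leqq d$, and let $V=x,y$ consist of $n+m$ distinct variables. By Theorem~\ref{thm:herbrand}, there are a white expansion $c'$ of $c$ and a black expansion $d'$ of $d$ such that $c'(x;y)\vdash_V d'(x;y)$ is provable. Proposition~\ref{prop:split} gives $N^\circ(c')\leadsto N^\circ(d')$. Applying $U^\circ$ gives $c'\leadsto d'$. By Proposition~\ref{prop:core}, $c'\lesssim_{\ax{Lin}^\gamma}e\lesssim_{\ax{Lin}^\tau}d'$ for some $e$.

In $\ax{Cart}$ we have $a\lesssim a\wc\cp^\circ\wc\cocp^\circ\lesssim a\sqcap a$ and $a\lesssim a\wc\ds^\circ\wc\cods^\circ\lesssim\top$. By induction, every white expansion of a term is reached by steps of the first kind followed by steps of the second. Indeed, to reach $a'\sqcap a''$, duplicate $a$, perform the duplications in both copies, and then the erasures in both copies. To reach $a'*b'$, do the same without the initial duplication. This gives the first phase, and the last is dual.
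\end{proof}

\begin{corollary}[Cut elimination]\label{cor:cut}
If $\id^\circ_n\leqq d$, then $\id^\circ_n\lesssim_{\ax{Lin}^\tau}d'\lesssim_{\ax{Cocart}}d$ for some $d'$. In particular, neither $\ax{Nat}^\circ$ nor any $\gamma$ axiom is needed.
\end{corollary}
\begin{proof}
Take $c=\id^\circ_n$ in the proof above. Every subterm $a$ of $c$ is a white identity, so $a\equiv a\sqcap a$ and $a\lesssim_{\ax{Adj}^\circ}\top$. By induction on expansions, $c\lesssim_{\ax{Adj}^\circ}c'$. Since $c'$ contains no literal and $\ax{Core}$ creates none, no law $\gamma R^\circ$ is used in $c'\leadsto d'$. So $c\lesssim d'$ follows from $\ax{Core}$ and the laws $\tau R^\circ$. Apply Proposition~\ref{prop:core}.
\end{proof}

Every inclusion can be put in this form, since $c\leqq d$ iff $\id^\circ\leqq d\bc c^\perp$.

\begin{corollary}[Lyndon interpolation]\label{cor:lyndon}
In a normal derivation, every literal of $e$ occurs in both $c$ and $d$, and every literal used anywhere occurs in $c$ or in $d$. Consequently, the axioms that mention no symbol of $\Sigma$ are complete for terms without literals $R^\bullet$.
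\end{corollary}
\begin{proof}
No law of $\ax{Cart}$ or $\ax{Lin}^\gamma$ introduces a new literal. No law of $\ax{Lin}^\tau$ or $\ax{Cocart}$ removes the last occurrence of one. Finally, each of $\tau R^\circ$ and $\gamma R^\circ$ involves $R^\bullet$.
\end{proof}

\section{Seven Independent Axioms}\label{sec:seven}

Let $\ax S$ consist of the following schemes, where $p$ ranges over predicates:
\[
(\ax{Col}),\quad(\ax{Sw}),\quad(\tau R^\circ),\quad(\gamma R^\circ),\qquad
p\le\top\ \ (\ax w^\circ),\qquad \bot\le p\ \ (\ax w^\bullet),\qquad p\sqcup p\le p\ \ (\ax c^\bullet).
\]

\begin{theorem}\label{thm:seven}
For all terms $c,d\colon n\to m$, $c\leqq d$ iff $c\lesssim_{\ax S}d$. If $\Sigma$ has at least two symbols, no six of the seven schemes are complete.
\end{theorem}
\begin{proof}
The schemes are clearly sound. Independence is proved in Appendix~\ref{app:models}. For completeness, we work in $\lesssim_{\ax S}$.

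Applying $U^\circ$ to $N^\circ(a)\lesssim\top$ gives $a\lesssim\top$ for every term $a$. Similarly, $N^\bullet$ and $U^\bullet$ give $\bot\lesssim a$ and $a\sqcup a\lesssim a$. Hence every black expansion of a term lies below it.

Next we derive $\ax{Adj}^\circ$. Its first law follows from the spider laws, and its last two are instances of $a\lesssim\top$. For the second, write
\[
\cocp^\circ\wc\cp^\circ\equiv(\cp^\circ\wt\id^\circ)\wc(\id^\circ\wt\id^\circ\wt\id^\circ)\wc(\id^\circ\wt\cocp^\circ)
\]
and replace the middle one of the three identities by $\top$. The result is $\id^\circ\wt\id^\circ$ up to $\equiv$. Dually we get $\ax{Adj}^\bullet$. Thus $\ax{Core}$ is derivable, and $p\leadsto q$ implies $p\lesssim q$.

Every sequent $c(x;y),c^\perp(y;x)\vdash_V$ is provable, by induction on $c$. For literals it is initial. Otherwise, since $c^{\perp\perp}=c$, we may assume that the outermost constructor of $c$ is white. Apply its left rule. If $c$ is a constant, this leaves an initial sequent (iii). If not, apply the left rule of $c^\perp$, with $t=Z$ in the case of a composite, and use the induction hypothesis. Hence $c[x;y]\sqcap c^\perp[y;x]\lesssim\bot$.

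Now let $c\leqq d$ and let $V=x,y$ consist of distinct variables. The sequent $\vdash_V c^\perp(y;x),d(x;y)$ is valid, and its certification involves only black expansions. So $\top\lesssim c^\perp[y;x]\sqcup d[x;y]$, by Theorem~\ref{thm:herbrand} and Proposition~\ref{prop:split}. By Lemma~\ref{lem:pred}(2),
\[
c[x;y]\lesssim c[x;y]\sqcap\bigl(c^\perp[y;x]\sqcup d[x;y]\bigr)\lesssim\bigl(c[x;y]\sqcap c^\perp[y;x]\bigr)\sqcup d[x;y]\lesssim d[x;y].
\]
Applying $U^\circ$ gives $c\lesssim d$.
\end{proof}

\section{Limits of Normalisation}\label{sec:limits}

The middle phases of Theorem~\ref{thm:main} still use the spider and adjunction laws. One might hope to confine all laws of cartesian bicategories to the beginning, and all laws of cocartesian bicategories to the end. This is impossible.

\begin{proposition}\label{prop:strict}
Work modulo the laws of symmetric monoidal categories only. The valid inclusion $\ds^\circ_1\leqq\ds^\bullet_1\bc\id^\circ_0$ has no derivation that uses first the white spider laws and $\ax{Cart}$, then the laws $\delta,\nu,\tau,\gamma$, mix and linear Frobenius, and then the black spider laws and $\ax{Cocart}$.
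\end{proposition}
\begin{proof}
Call an occurrence of $\cp,\ds,\cocp$ or $\cods$ a \emph{dot}. Let $c',d'$ be the two intermediate terms of such a derivation. The first phase cannot introduce a black dot or a literal into a term that has none, so $c'$ has none. The last phase cannot remove all white dots from a term, so $d'$ has no white dot.

Every law of the middle phase preserves the number of white dots minus the number of black dots. Therefore $c'$ has no dots at all. It is then built from identities and symmetries, and cannot have type $1\to0$.
\end{proof}

One might also hope that copying, like $\tau$ and $\gamma$, is needed only on generators. No bound on the size of the copied term is possible. The proof is in Appendix~\ref{app:models}.

\begin{proposition}\label{prop:local}
Let $k\ge1$ and let $\Sigma$ have more than $k$ symbols. Restrict the copier laws in $\ax{Nat}^\circ$ and $\ax{Nat}^\bullet$ to terms $c$ involving at most $k$ distinct symbols, and keep all other axioms of~\cite{bdhs}. The resulting system is incomplete.
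\end{proposition}

\section{Concluding Remarks}\label{sec:conclusion}

The shape of Theorem~\ref{thm:main} comes from deep inference. Br\"unnler proposed factorisation into an up and a down fragment as the normal form of derivations~\cite{bnormal}, and expressed Herbrand's theorem as a factorisation~\cite{bcut}. Decompositions that push the structural rules to the ends of a derivation are due to Stra{\ss}burger for linear logic~\cite{mell}. For proofs in first order logic without equality, they appear in the work of Br\"unnler~\cite{blocal} and of Hughes, Stra{\ss}burger and Wu~\cite{hsw}. These results concern systems of formulas. They do not give Theorem~\ref{thm:main} by translation alone, because the equivalence of a diagram with the encoding of its formula would itself have to be derived without cut. Proposition~\ref{prop:core} removes that obstacle. Among diagrammatic systems, the closest result is Donato's completeness of an analytic fragment of the flower calculus~\cite{donato}, which is intuitionistic and uses variables in place of wires.

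Sections~\ref{sec:sequents} and~\ref{sec:beyond} adapt standard tools: Maehara's method~\cite{takeuti}, Hintikka sets~\cite{smullyan}, Miller's expansion trees~\cite{miller}, and the treatment of equality by unification~\cite{sh}. The behaviour of maps in Lemma~\ref{lem:maps} is known from~\cite{bdhs}; what we add there is that either $\tau\ax W$ or $\gamma\ax W$ suffices.

Bonchi, Di Giorgio and Trotta~\cite{bdt} gave a concise description of first order bicategories as cartesian bicategories with Boolean homsets in which negation commutes with all maps. It is not purely equational. The law $(\ax{Col})$ is close in spirit, but it concerns only wirings, and $\ax S$ consists of plain inequalities in the original syntax. Our independence claim is relative to $\equiv$, whose generating laws we have not tried to minimise.

Proposition~\ref{prop:local} should be compared with~\cite{brestr}, where atomic contraction is shown to be insufficient for multiplicative sequent systems. Our countermodel also covers deep inference and cut. Local systems such as~\cite{blocal} escape it by adding medial rules.

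\appendix

\section{Proofs of Section~\ref{sec:wirings}}\label{app:core}

\begin{lemma}\label{lem:maps}
The sets $\ax W^\tau$ and $\ax W^\gamma$ generate the same preorder. In it, for all maps $f$ and wirings $w$,
\begin{gather*}
f^\circ\wc c\cong f^\bullet\bc c,\qquad c\wc f^{\dagger\circ}\cong c\bc f^{\dagger\bullet}, \tag{M}\\
w^\circ\wc c\lesssim d\iff c\lesssim w^{\dagger\bullet}\bc d,\qquad
c\wc w^\circ\lesssim d\iff c\lesssim d\bc w^{\dagger\bullet}. \tag{R}
\end{gather*}
\end{lemma}
\begin{proof}
We work in $\ax W^\tau$ without $(\ax F)$. The terms $a$ with $\id^\circ\lesssim a\bc a^\perp$ include all constants. They are closed under both products by $(\nu^\circ)$, and under both compositions by $(\delta)$:
\begin{align*}
\id^\circ&\lesssim\bigl(a\wc(b\bc b^\perp)\bigr)\bc a^\perp\lesssim(a\wc b)\bc(b^\perp\bc a^\perp),\\
\id^\circ&\lesssim a\bc\bigl((b\bc b^\perp)\wc a^\perp\bigr)\lesssim(a\bc b)\bc(b^\perp\wc a^\perp).
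\end{align*}
So they include $w^\circ$ and $w^\bullet$ for every wiring $w$. With $(\delta)$ and \eqref{eq:adj} we obtain
\begin{align*}
f^\circ\wc c&\lesssim(f^\bullet\bc f^{\dagger\circ})\wc(f^\circ\wc c)\lesssim f^\bullet\bc(f^{\dagger\circ}\wc f^\circ\wc c)\lesssim f^\bullet\bc c,\\
f^\bullet\bc c&\lesssim f^\bullet\bc\bigl((f^{\dagger\bullet}\bc f^\circ)\wc c\bigr)\lesssim f^\bullet\bc f^{\dagger\bullet}\bc(f^\circ\wc c)\lesssim f^\circ\wc c .
\end{align*}
This is the first half of (M). The second half is its mirror image. By (M) and \eqref{eq:adj},
\begin{align*}
f^{\dagger\circ}\wc f^\bullet&\cong f^{\dagger\circ}\wc f^\circ\wc\id^\bullet\lesssim\id^\bullet, &
f^\circ\wc f^{\dagger\bullet}&\cong f^\bullet\bc f^{\dagger\bullet}\lesssim\id^\bullet,\\
f^{\dagger\bullet}\wc f^\circ&\cong\id^\bullet\wc f^{\dagger\circ}\wc f^\circ\lesssim\id^\bullet, &
f^\bullet\wc f^{\dagger\circ}&\cong f^\bullet\bc f^{\dagger\bullet}\lesssim\id^\bullet .
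\end{align*}
For $f=\sigma_{n,m},\cp_n,\ds_n$ these are all the laws $\gamma\ax W$. As $(\ax F)$ was not used, the dual argument derives $\tau\ax W$ from $\ax W^\gamma$.

For the first half of (R), take $w=f$ or $w=f^\dagger$ with $f$ a map. Then (M) and \eqref{eq:adj} give
\begin{gather*}
f^\circ\wc c\lesssim d\iff f^\bullet\bc c\lesssim d\iff c\lesssim f^{\dagger\bullet}\bc d,\\
f^{\dagger\circ}\wc c\lesssim d\iff c\lesssim f^\circ\wc d\iff c\lesssim f^\bullet\bc d .
\end{gather*}
The property is closed under composition of wirings, and the cospan with legs $l,r$ is $\langle l\rangle^\dagger;\langle r\rangle$. The second half of (R) is the mirror image.
\end{proof}

For the rest of this appendix, $\lesssim$ is this common preorder. The next lemma contains the only use of $(\ax F)$.

\begin{lemma}\label{lem:bend}
For a wiring $w\colon n\to m$ and a term $a\colon n\to m$, we have $w^\circ\lesssim a$ iff $N^\circ(w^\circ)\lesssim N^\bullet(a)$.
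\end{lemma}
\begin{proof}
First let $w=\id_n$. For $b\colon n\to2n$ put $B(b)=(b\bt\id^\bullet_n)\bc(\id^\bullet_n\bt\capw^\bullet_n)$. By black fusion, $B$ has the monotone inverse $b'\mapsto(\id^\bullet_n\bt\cupw^\bullet_n)\bc(b'\bt\id^\bullet_n)$, and $B(\cods^\bullet_n\bt a)\equiv N^\bullet(a)\bc\cods^\bullet_n$. Composing both sides of $(\ax F)$ in black with $\id^\bullet_n\bt\ds^\bullet_n$ gives $B(\cp^\circ_n)\cong\cocp^\circ_n$. Since $\id^\circ_n\equiv\cp^\circ_n\wc(\ds^\circ_n\wt\id^\circ_n)$, applying (R), then $B$, then (R) again yields
\[
\id^\circ_n\lesssim a\iff\cp^\circ_n\lesssim\cods^\bullet_n\bt a\iff\cocp^\circ_n\lesssim N^\bullet(a)\bc\cods^\bullet_n\iff\capw^\circ_n\lesssim N^\bullet(a).
\]

For general $w$, fusion gives
\[
N^\bullet(a\bc w^{\dagger\bullet})\equiv(\id_n\otimes w)^\bullet\bc N^\bullet(a),\qquad
(\id_n\otimes w^\dagger)^\circ\wc\capw^\circ_n\equiv N^\circ(w^\circ).
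\]
So (R), the first case, and (R) again yield
\[
w^\circ\lesssim a\iff\id^\circ_n\lesssim a\bc w^{\dagger\bullet}\iff\capw^\circ_n\lesssim(\id_n\otimes w)^\bullet\bc N^\bullet(a)\iff N^\circ(w^\circ)\lesssim N^\bullet(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $h=\id_n\otimes\cupw_m\colon n\to n+2m$. We first show that
\begin{equation}\label{eq:key}
h^{\dagger\circ}\wc h^\circ\lesssim\id^\circ_{n+m}\bt\id^\bullet_m .
\end{equation}
Put $a=h^\bullet\bc(\id^\circ_{n+m}\bt\id^\bullet_m)$. Name the inputs of $h$ by $x$, and its outputs by $x',y,y'$, of lengths $n,m,m$. Let $\pi$ be the map that rearranges $(x,x',y,y')$ as $(x,y',x',y)$. White fusion gives $N^\circ(h^\circ)\equiv\pi^\circ\wc N^\circ(\id^\circ_{n+m})$. Black fusion, with $\id^\circ_{n+m}$ as a placeholder, gives $N^\bullet(a)\equiv\pi^\bullet\bc N^\bullet(\id^\circ_{n+m})$.

By Lemma~\ref{lem:bend}, $N^\circ(\id^\circ_{n+m})\lesssim N^\bullet(\id^\circ_{n+m})$. So $N^\circ(h^\circ)\lesssim N^\bullet(a)$ by (M), and $h^\circ\lesssim a$ by Lemma~\ref{lem:bend} again. Now (R) gives \eqref{eq:key}.

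Let $c\colon n\to m$. By the case $h=\cupw_m$ of \eqref{eq:key}, and by $(\nu^\bullet)$,
\[
N^\circ(c)\wc\cupw^\circ_m\equiv(c\wt\id^\circ_m)\wc\capw^\circ_m\wc\cupw^\circ_m\lesssim(c\wt\id^\circ_m)\wc(\id^\circ_m\bt\id^\bullet_m)\lesssim c\bt\id^\bullet_m .
\]
Hence $N^\circ(c)\lesssim N^\bullet(c)$ by (R). Conversely, let $p=N^\circ(c)$, so that $c\equiv U^\circ(p)=h^\circ\wc(p\wt\id^\circ_m)$. By \eqref{eq:key} and $(\nu^\bullet)$,
\[
h^{\dagger\circ}\wc c\lesssim(\id^\circ_{n+m}\bt\id^\bullet_m)\wc(p\wt\id^\circ_m)\lesssim p\bt\id^\bullet_m .
\]
By (R), $c\lesssim U^\bullet(p)$, and therefore $N^\bullet(c)\lesssim p=N^\circ(c)$. Together with (M), this proves $(\ax{Col})$.

Finally, for $p,q,r$ without outputs, $(\nu^\bullet)$ gives $(\ax{Sw})$:
\[
p\wt(q\bt r)\equiv\bigl((p\wt\id^\circ)\wt\id^\circ\bigr)\wc(q\bt r)\lesssim\bigl((p\wt\id^\circ)\wc q\bigr)\bt r\equiv(p\wt q)\bt r.\qedhere
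\]
\end{proof}

\section{Proofs of Sections~\ref{sec:seven} and~\ref{sec:limits}}\label{app:models}

To show that a valid inclusion is not derivable from a set of laws, we evaluate terms in posets with monotone operations, so that $\equiv$ and those laws hold but the inclusion fails.

A \emph{scalar model} is a poset with two monotone commutative monoid structures $(\cdot,1)$ and $(+,0)$, and a value for each literal. Types are ignored. White operations and constants are read as $\cdot$ and $1$, and black ones as $+$ and $0$. Every scalar model satisfies $\equiv$, $\ax{Adj}^\circ$, $\ax{Adj}^\bullet$, $(\ax{Col})$ and the linear Frobenius laws.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\Omega=\{0,1\}^{k+1}$ and $o=(1,\dots,1)$. Let $M$ consist of the subsets of $\Omega$ and three new elements $\alpha,\beta,\zeta$. Define \emph{supports} by
\[
|S|=S\ \text{ for }S\subseteq\Omega,\qquad|\alpha|=\Omega\setminus\{o\},\qquad|\beta|=\{o\},\qquad|\zeta|=\varnothing .
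\]
Let $\Omega$ be the unit of $M$. Put $\alpha\beta=\beta\alpha=\zeta$, and $uv=|u|\cap|v|$ for all other pairs of non-units. A product of two non-units is a non-unit other than $\alpha,\beta$, and its support is the intersection of their supports. So any product of three non-units is the intersection of their supports, and $M$ is a commutative monoid.

We use Girard's phase semantics~\cite{girard}. For $A\subseteq M$ let $A^*=\{u\mid uv=\varnothing\text{ for all }v\in A\}$. The sets $A=A^{**}$, ordered by inclusion, carry commutative monoids
\[
A\cdot B=(AB)^{**},\quad 1=M,\qquad A+B=(A^*B^*)^*,\quad 0=\{\varnothing\}.
\]
These are exchanged by $(-)^*$ and satisfy $A\cdot(B+C)\subseteq(A\cdot B)+C$ and $A\cdot A^*\subseteq0$. Also $A^{**}\cdot B^{**}=(AB)^{**}$ for arbitrary subsets. Here $1$ is the greatest element and $0$ is the least. Hence, if $R^\bullet$ is always read as $(R^\circ)^*$, this scalar model satisfies every axiom of~\cite{bdhs} except possibly the two copier laws. For a term with value $A$, those read $A\subseteq A\cdot A$ and $A+A\subseteq A$.

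For $S\subseteq\Omega$ put $[S]=\{S\}^{**}$, so that $[S]\cdot[S']=[S\cap S']$. We claim that $[S]^*=[T]$ whenever $S$ has even cardinality and $T=\Omega\setminus S$. This is clear if $S$ is $\varnothing$ or $\Omega$. Otherwise
\[
\{S\}^*=\{u\mid|u|\subseteq T\},\qquad\{T\}^*=\{v\mid|v|\subseteq S\}.
\]
For $u,v$ in these two sets, $\{u,v\}\ne\{\alpha,\beta\}$, as otherwise $S$ would be one of the odd sets $|\alpha|,|\beta|$. So $uv=\varnothing$, and $\{S\}^*\subseteq[T]$. The converse holds since $T\in\{S\}^*$.

Choose distinct symbols $R_0,\dots,R_k$. Read $R_i^\circ$ as $[\{\omega\mid\omega_i=1\}]$, and every other $R^\circ$ as $1=[\Omega]$. By induction, a term that omits some $R_i$ has a value $[S]$ with $S$ independent of coordinate $i$, and hence of even cardinality. Such values are idempotent for both $\cdot$ and $+$. So the restricted copier laws hold.

The predicate $p=N^\circ(R_0^\circ)\wt\cdots\wt N^\circ(R_k^\circ)$ has value $A=[\{o\}]$, and $A^*=\{u\mid o\notin|u|\}$. Since $\alpha\in A^*$ and $\alpha\beta\neq\varnothing$, we have $\beta\notin A$. On the other hand, a product of two elements of $A^*$ is a subset of $\Omega\setminus\{o\}$, so $\beta\in A+A$. Thus the valid inclusion $p\sqcup p\leqq p$ fails in the model.
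\end{proof}

\begin{proof}[Proof of independence in Theorem~\ref{thm:seven}]
For each scheme we give a model of $\equiv$ and the other six in which one of its instances fails. Relations are taken over $X=\{0,1\}$.

\emph{$(\tau R^\circ)$ and $(\gamma R^\circ)$.} Keep the standard constants and operations. If all literals are read as empty relations, only $\tau R^\circ$ fails. If they are all read as full relations, only $\gamma R^\circ$ fails.

\emph{$(\ax w^\bullet)$.} Read the black constants and operations as the standard white ones. Read $R^\circ$ as the graph of a function and $R^\bullet$ as its converse. Then $(\ax{Col})$, $(\ax{Sw})$ and $(\ax c^\bullet)$ are equalities, and $(\ax w^\circ)$ holds. The laws $\tau R^\circ$ and $\gamma R^\circ$ say that the function is total and single valued. But $\bot$ is the full relation, so $\bot\le\capw^\circ_1$ fails.

\emph{$(\ax w^\circ)$.} Use the same constants and operations with the order reversed. Read $R^\bullet$ as the graph of a function and $R^\circ$ as its converse. The same checks apply, but now $(\ax w^\bullet)$ holds and $\capw^\circ_1\le\top$ fails.

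\emph{$(\ax{Sw})$.} Take the scalar model given by meet and join in the five-element lattice with three atoms $u_1,u_2,u_3$. Read the two literals of one symbol as $u_3,u_1$, and those of every other symbol as $u_1,u_2$. Distinct atoms are complements, so the other six schemes hold. All three atoms are values of predicates, and $u_1\wedge(u_2\vee u_3)=u_1\not\le u_3=(u_1\wedge u_2)\vee u_3$.

\emph{$(\ax c^\bullet)$.} Use the model of Proposition~\ref{prop:local} with $k=1$.

\emph{$(\ax{Col})$.} Let $z$ exchange $0$ and $1$, acting on tuples coordinatewise. The relations with $a(x;y)\Leftrightarrow a(zx;zy)$ include the standard constants and are closed under the standard operations. On them, define the monotone involution $(\varphi a)(x;y)=a(x;zy)$. In both colours,
\[
(\varphi a);b=a;(\varphi b)=\varphi(a;b),\qquad\varphi a\otimes\varphi b=\varphi(a\otimes b).
\]
Keep the white structure and $\bt$. Replace $a\bc b$ by $\varphi(a\bc b)$, and each black constant $g^\bullet$ by $\varphi g^\bullet$. Read $R^\circ$ as full and $R^\bullet$ as empty, so that $\tau R^\circ$ and $\gamma R^\circ$ hold.

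Now $\varphi$ is an isomorphism from the old black structure to the new one. So $\equiv$, $(\ax w^\bullet)$ and $(\ax c^\bullet)$ hold, while $(\ax{Sw})$ and $(\ax w^\circ)$ are unaffected. In the new structure $\id^\bullet_1$ denotes equality, and so does $N^\circ(\id^\bullet_1)$. But $N^\bullet(\id^\bullet_1)\equiv\capw^\bullet_1$ still denotes inequality, since $\varphi$ fixes relations without outputs. Thus $(\ax{Col})$ fails.
\end{proof}

\end{document}
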